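\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[The argument and the zeta function on the 1-line]{The sharp relation between $S(t)$ and the Riemann zeta function on the 1-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large $|\zeta(1+it)|$ can be if $|S(u)|\le L$ for $u$ near $t$. On the Riemann hypothesis it is at most $2e^\gamma(\log L+\log\log L+C_0+o(1))$, where $C_0=1.57\ldots$ is given by an extremal problem. This value is attained in $[T,2T]$ whenever $L/\log\log T\to\infty$ and $L=o(\sqrt{\log T}/\log\log T)$. We prove a corresponding sharp bound for the argument on any line $\Re s=\theta$ with $1/2<\theta<1$, for which the Riemann hypothesis is not needed. Values inside the critical strip are also treated.
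\end{abstract}
\maketitle

\section{Introduction}

Write $\log_j$ for the $j$-fold iterated logarithm, and measure the large and small values of the zeta function on the 1-line by
\[
Z_+(t)=e^{-\gamma}|\zeta(1+it)|,\qquad Z_-(t)=e^{-\gamma}\zeta(2)/|\zeta(1+it)|.
\]
Aistleitner, Mahatab and Munsch \cite{AMM} proved that
\begin{equation}\label{amm}
\max_{1\le t\le T}Z_+(t)\ge\log_2T+\log_3T-O(1).
\end{equation}
On the Riemann hypothesis (RH), Littlewood showed that $Z_\pm(t)\le(2+o(1))\log_2t$; see \cite[\S14.9]{T}. Only the lower order terms have been improved since, in \cite{LLS,CM} and most recently by Dong, Yang, Zhao and Zhou \cite{DYZZ}, who obtained
\begin{equation}\label{record}
Z_\pm(t)\le2\log_2t-1+o(1).
\end{equation}
The lower bound is expected to be the truth. The first of the following conjectures is Littlewood's. The second is a weak form of a conjecture of Granville and Soundararajan \cite{GS}.

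\begin{conj}\label{c1}
$\max_{1\le t\le T}Z_+(t)\sim\log_2T$.
\end{conj}
\begin{conj}\label{c2}
$\max_{1\le t\le T}Z_+(t)=\log_2T+\log_3T+O(1)$.
\end{conj}

Littlewood related the constant in his bound to the growth of $\log\zeta$ inside the strip, and Gonek \cite{G} gave Euler product approximations in terms of a majorant for $S(t)$. Our starting point is a theorem of Heap \cite{H}. Let $L(t)$ be the maximum of $|S(u)|$ for $|u-t|\le C\log_2t$, where $C>1/\pi$. Heap proved on RH that $\zeta(1+it)$ is asymptotic to
\[
P_x(t)=\prod_{p\le x}\big(1-p^{-1-it}\big)^{-1}
\]
when $\max(L(t)^2,\log t)=o(x)$, and hence that
\begin{equation}\label{heap}
Z_+(t)\le(1+o(1))\log\big(L(t)^2+\log t\big).
\end{equation}
Thus RH and the conjectural bound $S(t)\ll(\log t)^{1/2+\eps}$ imply Conjecture \ref{c1}. He also raised the question of the lower order terms in \eqref{heap}.

We find the best possible form of \eqref{heap}, up to an additive $o(1)$. The constant term is defined as follows. Let $\mathcal F$ be the set of measurable functions $f:\R\to[-1,1]$ that equal $1$ near $-\infty$ and $0$ near $+\infty$. Put
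\[
\|f\|=\sup_{y\in\R}\Big|\int_\R f(v)e^{(1-iy)v}dv\Big|,\qquad I_0(f)=\int_\R\big(f(v)-1_{v<0}\big)dv,
\]
and $I_b(f)=\int_\R f(v)e^{bv}dv$ for $0<b<1$. Let
\[
C_b=\sup\{I_b(f):f\in\mathcal F,\ \|f\|\le4\}\qquad(0\le b<1).
\]
We shall see that $1.574<C_0<1.580$.

We work on an arbitrary line $\Re s=\theta$ with $1/2\le\theta<1$. Let $S_\theta(t)=\frac1\pi\Im\log\zeta(\theta+it)$, the logarithm being continued horizontally from the right, so that $S_{1/2}=S$. At ordinates of zeros we take the limit from above. Define
\[
L_\theta(t,H)=\sup_{|u-t|\le H}|S_\theta(u)|
\]
if $\zeta(s)\ne0$ for $\Re s>\theta$, $|\Im s-t|\le H$, and $L_\theta(t,H)=\infty$ otherwise.

\begin{thm}\label{t1}
Fix $1/2\le\theta<1$ and $A>0$, and suppose that $L_\theta(t,\log_3t)\le L\le(\log t)^A$. Then as $L\to\infty$, uniformly in $t$,
\begin{equation}\label{main}
Z_\pm(t)\le\frac1{1-\theta}\big(\log L+\log\log L+C_0+o(1)\big).
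\end{equation}
Moreover $\zeta(1+it)=(1+o(1))P_x(t)$ whenever $L^{1/(1-\theta)-o(1)}\le x\le(\log t)^A$.
\end{thm}

The restriction $L\le(\log t)^A$ is harmless, since $S_\theta(t)\ll\log t$. For $\theta=1/2$ the theorem removes the term $\log t$ from both parts of Heap's result and supplies the lower order terms. It also shortens the window from $\log_2t$ to $\log_3t$, and uses RH only inside that window. The bound is attained.

\begin{thm}\label{t2}
Let $T\to\infty$ and $L/\log_2T\to\infty$. Suppose that either
\begin{enumerate}
\item[(a)] $\theta=1/2$, RH holds, and $L=o(\sqrt{\log T}/\log_2T)$; or
\item[(b)] $1/2<\theta<1$ is fixed and $L=(\log T)^{o(1)}$.
\end{enumerate}
Then for each sign there is $t\in[T,2T]$ with $L_\theta(t,(\log_2T)^2)\le L$ at which \eqref{main} holds with equality.
\end{thm}

In particular, in case (a) we have, with Heap's function $L(t)$,
\begin{equation}\label{asymp}
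\sup_{\substack{T\le t\le2T\\L(t)\le L}}|\zeta(1+it)|=2e^\gamma\big(\log L+\log\log L+C_0+o(1)\big).
\end{equation}
By Mertens' theorem the exponent $1/(1-\theta)$ in the length of the Euler product is also optimal. There is little room to extend the range in (a) upwards: if Conjecture \ref{c2} is true, then \eqref{asymp} can hold only for $L\ll\sqrt{\log T/\log_2T}$.

Assume RH and the bound $|S(t)|\le(\frac1{\pi\sqrt2}+o(1))\sqrt{\log t\log_2t}$ predicted by Farmer, Gonek and Hughes \cite{FGH}. Since $2C_0-\log(8\pi^2)<-1.2$, Theorem \ref{t1} gives $Z_\pm(t)\le\log_2t+3\log_3t-1.2$ for large $t$. On a line $\theta>1/2$ the expected size of the argument gives the correct second term.

\begin{cor}\label{cor1}
Suppose that $1/2\le\theta<1$ and that $\zeta(s)\ne0$ for $\Re s>\theta$. If $S_\theta(t)\ll_\eps(\log t)^{1-\theta+\eps}$ for every $\eps>0$, then Conjecture \ref{c1} holds. If $S_\theta(t)\ll(\log t)^{1-\theta}/(\log_2t)^\theta$, then Conjecture \ref{c2} holds.
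\end{cor}

For $\theta>1/2$, the second bound is the order that Montgomery \cite{M} conjectured for $\log\zeta(\theta+it)$. The recent preprint \cite{O} proves that $\zeta(s)\ne0$ for $\Re s>7/8$. With that result, the bound $S_{7/8}(t)\ll(\log t)^{1/8+\eps}$ implies Littlewood's conjecture without RH. This bound follows from Heap's two hypotheses, by Theorem \ref{t3} below. None of our proofs uses \cite{O}.

The method also goes slightly beyond \eqref{record} when only RH is assumed.

\begin{cor}\label{cor2}
On RH we have $Z_\pm(t)\le2\log_2t+2C_0-6\log2+o(1)$, and $2C_0-6\log2<-1$.
\end{cor}

The gain over \eqref{record} is less than $0.01$. We do not lower the factor $2$, and Conjecture \ref{c1} remains open on RH alone.

Like Heap, we express a sum over primes as an integral of the argument. That integral has a rapidly oscillating phase, and a real function bounded by $L$ correlates with such a phase by at most $2L/\pi$ on average. We apply this for all weights at once. Fix $\theta<\sigma\le1$ and, for large $L$, define $a,b,X,v_n$ and $\ell>1$ by
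\begin{equation}\label{not}
a=1-\theta,\qquad b=\frac{1-\sigma}{a},\qquad X^a=e^\ell=L\ell,\qquad v_n=a\log n-\ell.
\end{equation}
Thus $\ell=\log L+\log\log L+o(1)$. A \emph{weight} is a continuous, piecewise $C^2$ function $W:\R\to\mathbb C$ which vanishes near $-\infty$ and equals $c_We^{-(1-b)v}$ near $+\infty$, for some constant $c_W$. We set
\[
\omega(y)=\frac1{2\pi}\int_\R W(v)e^{ivy}dv,\qquad\|W\|_*=\int_\R|\omega(y)|dy,
\]
\[
\Sigma(W)=c_We^{(1-b)\ell}\log\zeta(\sigma+it)+\sum_{n\ge2}\frac{\Lambda(n)}{n^{\theta+it}\log n}\big(W(v_n)-c_We^{-(1-b)v_n}\big).
\]
The sum here is finite.

\begin{prop}\label{p1}
Fix a weight $W$ and $A>0$. Suppose that either
\begin{enumerate}
\item[(i)] $L_\theta(t,\log_3t)\le L\le(\log t)^A$; or
\item[(ii)] $\theta=1/2$, RH holds, and $L=\log t/(8\log_2t)$.
\end{enumerate}
Then $|\Sigma(W)|\le(4\|W\|_*+o(1))L$ as $t,L\to\infty$, uniformly subject to these conditions.
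\end{prop}

For Theorem \ref{t2} we use a resonator to find points near which the argument is close to extremal for this inequality. The same arguments work inside the strip.

\begin{thm}\label{t3}
Fix $1/2\le\theta<\sigma<1$ and let $b=(1-\sigma)/(1-\theta)$. Under the hypotheses of Theorem \ref{t1},
\begin{equation}\label{strip}
|\log\zeta(\sigma+it)|\le(C_b+o(1))L^b(\log L)^{b-1}.
\end{equation}
Under those of Theorem \ref{t2}, for each sign there is $t\in[T,2T]$ with $L_\theta(t,(\log_2T)^2)\le L$ and $\pm\log|\zeta(\sigma+it)|=(C_b+o(1))L^b(\log L)^{b-1}$.
\end{thm}

For $\theta=1/2$, Heap \cite[Theorem 2]{H} bounded $\log|\zeta(\sigma+it)|$ above by a constant times $\max(L(t)^2,\log t)^{1-\sigma}(\log_2t)^{1-2\sigma}$, and suggested that there might be further cancellation. Theorem \ref{t3} shows that the exponent $1-2\sigma$ cannot be lowered in a bound depending on $L$ alone. Finally we record the size of the constants.

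\begin{prop}\label{p2}
We have $\log(2+2\sqrt2)\le C_0\le3\log2-\frac12-2\cdot10^{-5}$. For $0<b<1$ we have $1/b\le4^{-b}C_b\le1/b+1/2$.
\end{prop}

\section{Proof of Theorem \ref{t1} and the corollaries}

Implied constants may depend on $\theta$, $\sigma$ and $A$. We write $v_+=\max(v,0)$. If $f_\tau(v)=f(v-\tau)$, then
\begin{equation}\label{shift}
\|f_\tau\|=e^\tau\|f\|,\qquad I_0(f_\tau)=I_0(f)+\tau,\qquad I_b(f_\tau)=e^{b\tau}I_b(f)\quad(b>0).
\end{equation}
For a complex number $\eta$ with $|\eta|=1$, consider the measures
\[
\nu=\ell\sum_{n\ge2}\frac{\Lambda(n)}{n\log n}\delta_{v_n},\qquad
\mu=\ell\sum_{n\ge2}\Re(\eta n^{-it})\frac{\Lambda(n)}{n\log n}\delta_{v_n}.
\]
Then $|\mu|\le\nu$. By the prime number theorem $\nu$ converges vaguely to Lebesgue measure as $L\to\infty$. Chebyshev's bound, applied separately for $v\ge-\ell/2$ and $v<-\ell/2$, gives
\begin{equation}\label{cheb}
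\nu([v,v+1])\ll1+|v|.
\end{equation}

Suppose that (i) or (ii) of Proposition \ref{p1} holds. We have $n^a=L\ell e^{v_n}$, so for a weight $W$ of compact support
\begin{equation}\label{test}
\Big|\int e^vW\,d\mu\Big|=\frac1{2L}\Big|\eta\Sigma(W)+\overline{\eta\Sigma(\overline W)}\Big|\le4\|W\|_*+o(1).
\end{equation}
Next fix $V\ge1$, put $\rho_V(v)=1-\min(1,v_+/V)$, and take
\[
W(v)=e^{-(1-b)v}(1-\rho_V(v))=V^{-1}e^{-(1-b)v}\big(v_+-(v-V)_+\big).
\]
Since $\|v_+e^{-(1-b)v}\|_*=1/(2-2b)$, we have $\|W\|_*\ll1/V$. Applying the proposition to $\Re(\eta\Sigma(W))/L$ gives
\begin{equation}\label{trunc}
\ell e^{-b\ell}\Re\big(\eta\log\zeta(\sigma+it)\big)=Q(t)+O(1/V)+o(1),\qquad Q(t):=\int e^{bv}\rho_V\,d\mu.
\end{equation}

When $b=0$ and $\eta=\pm1$ we treat the small primes separately. Let $x_0=Xe^{-V/a}$, $\kappa_1=e^\gamma$ and $\kappa_{-1}=e^\gamma/\zeta(2)$, so that $Z_\pm(t)=|\zeta(1+it)|^{\pm1}/\kappa_{\pm1}$. The prime powers $p^k>x_0$ with $p\le x_0$ contribute $O(x_0^{-1/2})$ to $\log P_{x_0}(t)$. Hence
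\begin{equation}\label{small}
\mu((-\infty,-V])=\ell\eta\sum_{p\le x_0}\log|1-p^{-1-it}|^{-1}+o(1).
\end{equation}
The main term is largest when every $p^{-it}$ equals $\eta$. By Mertens' formula, with the error term supplied by the prime number theorem, its value is then
\begin{equation}\label{mertens}
\ell\eta\sum_{p\le x_0}\log(1-\eta/p)^{-1}=\ell\log(\kappa_\eta\ell/a)-V+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1} and of \eqref{strip}]
We prove \eqref{main} and \eqref{strip} under either (i) or (ii). Take any sequence of such $(t,L)$ with $t,L\to\infty$. If $b=0$, fix $\eta=\pm1$. If $b>0$, choose $\eta$ at each point so that $\eta\log\zeta(\sigma+it)\ge0$. It suffices to prove the bounds along a subsequence.

Since $|\mu|\le\nu$, we may assume that $\mu$ converges vaguely to $f_0(v)dv$, where $-1\le f_0\le1$. The same domination shows that the convergence holds against piecewise continuous functions of compact support.

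Let $\psi(v)=(1-|v|/V)_+$. Its Fourier transform is non-negative, so $\|\psi(v)e^{-ivy}\|_*=1$ for every real $y$. By \eqref{test},
\[
\Big|\int_\R f_0(v)\psi(v)e^{(1-iy)v}dv\Big|\le4\qquad(y\in\R).
\]
Define $f\in\mathcal F$ by $f=1$ on $(-\infty,-V]$ and $f=\rho_Vf_0$ on $(-V,\infty)$. Then $f=f_0\psi$ for $v\ge0$, and $|f-f_0\psi|\le|v|/V$ for $v<0$. Therefore $\|f\|\le4+1/V$, and \eqref{shift} gives $I_b(f)\le C_b+O(1/V)$.

If $b>0$, then \eqref{cheb} controls the tail at $-\infty$, and
\[
Q(t)\to\int_\R e^{bv}\rho_Vf_0\,dv\le I_b(f).
\]
Insert this in \eqref{trunc} and let $V\to\infty$. Since $e^{b\ell}/\ell\sim L^b(\log L)^{b-1}$, we obtain \eqref{strip}.

If $b=0$, then \eqref{small} and \eqref{mertens} give
\[
Q(t)\le\ell\log(\kappa_\eta\ell/a)-V+\int_{-V}^\infty f\,dv+o(1)=\ell\log(\kappa_\eta\ell/a)+I_0(f)+o(1).
\]
Using \eqref{trunc} and letting $V\to\infty$, we find that $\ell\log(aZ_\pm(t)/\ell)\le C_0+o(1)$. Thus $aZ_\pm(t)\le\ell+C_0+o(1)$, which is \eqref{main}.

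For the Euler product, apply \eqref{trunc} with $b=0$, $V=1$ and $\eta=1,i$. This gives
\[
\log\zeta(1+it)=\log P_X(t)+O(1/\ell).
\]
If $x>X$, we increase $L$ until $X=x$, which preserves (i). If $x\le X$, then $\log x\sim\log X$ by hypothesis. In that case $\sum_{x<p\le X}1/p=o(1)$ and $P_x(t)\sim P_X(t)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
For Corollary \ref{cor1}, the lower bounds are given by \eqref{amm}. For the upper bounds apply \eqref{main} with $L=(\log t)^{a+\eps}$, or with $L$ a large multiple of $(\log t)^a/(\log_2t)^\theta$. In the second case $\log L+\log\log L=a(\log_2t+\log_3t)+O(1)$.

For Corollary \ref{cor2}, use \eqref{main} in case (ii), where $\log L+\log\log L=\log_2t-3\log2+o(1)$, together with Proposition \ref{p2}.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}

Only the lower bounds remain. We use Soundararajan's resonance method \cite{S}. Resonators built from prescribed local factors also appear in \cite{DYZZ}. Here the resonator must keep the argument small on a whole interval, and for this purpose it includes primes near $X^3,X^5,\ldots$.

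Fix $\eta=\pm1$ and $\eps>0$. Choose a smooth $f\in\mathcal F$ with $\|f\|<4$ and $I_b(f)>C_b-\eps$. Such a function is obtained by convolving a nearly extremal one with a narrow even bump and then translating slightly. Put $g_1(v)=f(v)e^v$, and write $\widehat g(y)=\int_\R g(v)e^{-ivy}dv$.

The function
\[
4\operatorname{artanh}(z/4)=\sum_{j\text{ odd}}4^{1-j}z^j/j
\]
maps the disc $|z|<4$ into the strip $|\Im w|<\pi$. (It is the extremal function in the Schwarz lemma for bounded harmonic functions.) Substitute $z=e^{-i\ell y}\widehat g_1(y)$, which stays in a fixed compact subset of the disc, and truncate the series. Each $\widehat g_1^{\,j}$ is the transform of a convolution power of $g_1$, which can be approximated in $L^1$ by test functions. We obtain $\delta>0$, an integer $M\ge3$ and real functions $g_2,\dots,g_M\in C_c^\infty(\R)$, with $g_j=0$ for even $j$, such that
\begin{equation}\label{wave}
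\Big|\Im\sum_{j=1}^Me^{-ij\ell y}\widehat g_j(y)\Big|\le\pi-\delta\qquad\text{for all real $\ell$ and $y$.}
\end{equation}

Let $K$ and $V$ be large and fixed. Implied constants may now depend on $f$ and the $g_j$, but not on $K$ or $V$ unless indicated. The terms $o(1)$ refer to $T\to\infty$ with all these data fixed. Choose $B\ge1$, depending on $f$ and $\theta$, so that $f(v_p)=0$ for $p>BX$. Put $Y=X^{M+1}$ and $n_p=\lceil K\sqrt{X/p}\,\rceil$, and define
\[
m_p=\begin{cases}
\eta(1-1/n_p)f(v_p),&p\le BX,\\[1mm]
\eta Lp^{-a}(a\log p)\sum_{j=3}^Mg_j(a\log p-j\ell),&p>BX.
\end{cases}
\]
For $p>BX$ we have $m_p=o(1)$, and $m_p=0$ unless $p\asymp X^j$ for some $3\le j\le M$. In particular $m_p=0$ for $p>Y$. In both cases of Theorem \ref{t2} we have $X=o(\log T)$ and $\ell\ll\log_2T$. In case (b) we also have $Y=(\log T)^{o(1)}$. We shall use the bound
\begin{equation}\label{np}
\sum_{p\le BX}\frac1{n_pp^\tau}\le\frac1{K\sqrt X}\sum_{p\le BX}p^{1/2-\tau}\ll\frac{X^{1-\tau}}{K\ell}\qquad(1/2\le\tau\le1).
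\end{equation}

\begin{lem}\label{mean}
We have $\sum_p|m_p|p^{-\theta}\ll L$ and, uniformly for $|y|\le X$,
\[
\sum_p\frac{m_p}{p^{\theta+iay}}=\eta L\Big(\sum_{j=1}^Me^{-ij\ell y}\widehat g_j(y)+O(1/K)+o(1)\Big).
\]
\end{lem}

\begin{proof}
The first claim follows from Chebyshev's bound. For fixed $g\in C_c^\infty(\R)$ and $j\ge1$, Mellin inversion gives
\[
a\sum_n\frac{\Lambda(n)}{n^{1+iay}}g(a\log n-j\ell)=-\frac a{2\pi i}\int_{(1)}\frac{\zeta'}\zeta(1+iay+az)e^{j\ell z}\widehat g(iz)\,dz.
\]
Truncate at $|\Im z|=2X$ and move the contour to $\Re z=-\ell^{-3/4}$. This stays within the Vinogradov--Korobov region \cite[\S6.19]{T}, and $\zeta'/\zeta\ll\ell$ on the new contour. We cross only the pole at $z=-iy$. Since $\widehat g$ decays rapidly and the higher prime powers are negligible,
\begin{equation}\label{pnt}
\sum_p\frac{a\log p}{p^{1+iay}}g(a\log p-j\ell)=e^{-ij\ell y}\widehat g(y)+o(1).
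\end{equation}
This handles the primes $p>BX$.

By \eqref{np}, the other primes contribute $\eta L\sum_p\ell p^{-1-iay}g_1(v_p)+O(L/K)$. Cutting $g_1$ off smoothly near $v=-v_0$ changes this last sum by $O(v_0e^{-v_0})$, by \eqref{cheb}, and changes $\widehat g_1$ by $O(e^{-v_0})$. On the remaining support $\ell\sim a\log p$, so \eqref{pnt} applies with $j=1$. Now let $v_0\to\infty$.
\end{proof}

Put $H=(\log_2T)^2$. The next lemma collects two standard approximations to the argument.

\begin{lem}\label{approx}
There are constants $A_1\ge1$ and $0<c\le1/4$, depending only on $\theta$, with the following property. Let $k=\lceil(A_1+3)\log_2T\rceil$, and let $\mathcal H$ be the set of multiples of $(\log T)^{-A_1}$ in $[-H-1,H+1]$. There are polynomials
\[
D_r(u)=\sum_{p\le T^{1/(4k)}}c_r(p)p^{-\theta-iu}\qquad(r=1,2)
\]
with $0\le c_r(p)\le2$, and with $c_1(p)=1+o(1)$ and $c_2(p)=o(1)$ uniformly for $p\le Y$, such that
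\[
\pi L_\theta(t,H)\le\max_{h\in\mathcal H}\Big(|\Im D_1(t+h)|+O(|D_2(t+h)|)\Big)+O(\log_2T)
\]
for all $t\in[T,2T]$ outside a set $\mathcal E$ of measure $O(T^{1-2c})$.
\end{lem}

\begin{proof}
In case (a) we use Selberg's formula \cite[Theorem 14.21]{T}. On RH, for $4\le x\le u^2$ and $\sigma_1=1/2+1/\log x$,
\[
\pi S(u)=\Im\sum_{2\le n<x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+iu}\log n}+O\Big(\frac1{\log x}\Big|\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+iu}}\Big|+\frac{\log u}{\log x}\Big),
\]
where $\Lambda_x(n)=\Lambda(n)\min(1,2-\log n/\log x)$. Take $A_1=1$, $c=1/4$, $x=T^{1/(8k)}$ and
\[
c_1(p)=\frac{\Lambda_x(p)}{p^{1/\log x}\log p},\qquad c_2(p)=c_1(p)\frac{\log p}{\log x}.
\]
The higher prime powers and the last error term contribute $O(\log_2T)$. Since the zero counting function is non-decreasing, $S(u_1)-O(1)\le S(u)\le S(u_2)+O(1)$ when $u$ lies between consecutive points $u_1<u_2$ of $t+\mathcal H$. This gives the result with $\mathcal E$ empty.

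In case (b) put $\theta'=\theta/2+1/4$, $A_1=2/(\theta-\theta')$ and $z=(\log T)^{A_1}$. By \cite[Lemma 2.2]{GS}, if $u\asymp T$ and $\zeta(s)\ne0$ for $\Re s>\theta'$, $|\Im s-u|\le z+2$, then
\[
\log\zeta(\theta+iu)=\sum_{2\le n\le z}\frac{\Lambda(n)}{n^{\theta+iu}\log n}+O\big(z^{\theta'-\theta}(\log z)^2\log T\big)=\sum_{p\le z}p^{-\theta-iu}+O(1).
\]
Let $\mathcal E$ consist of those $t$ within $2z$ of the ordinate of a zero with real part greater than $\theta'$. Ingham's estimate $N(\theta',3T)\ll T^{3(1-\theta')/(2-\theta')}\log^5T$ \cite[Theorem 9.19(B)]{T} bounds its measure as required, for small $c$. Take $c_1(p)=1_{p\le z}$ and $c_2=0$. Since $D_1'\ll z$, moving to the nearest point of $t+\mathcal H$ costs $O(1)$.
\end{proof}

We now build the resonator. Let $\chi(p)$ be independent and uniform on the unit circle, and extend $\chi$ completely multiplicatively. We identify a Dirichlet polynomial $\sum d(n)n^{-it}$ with the random variable $\sum d(n)\chi(n)$, and write $\|\cdot\|_2$ for the norm in this probability space. For $p\le BX$ the function
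\[
\sum_{|j|<n_p}\Big(1-\frac{|j|}{n_p}\Big)\big(\eta f(v_p)\big)^{|j|}z^j\qquad(|z|=1)
\]
is a Fej\'er mean of a Poisson kernel or of a point mass, and so is non-negative. By the Fej\'er--Riesz theorem it equals $|R_p(z)|^2$ for a polynomial $R_p$ of degree less than $n_p$. For $BX<p\le Y$ take $R_p(z)=\alpha_p+\beta_pz$, with real coefficients satisfying $\alpha_p^2+\beta_p^2=1$, $\alpha_p\beta_p=m_p$ and $\beta_p^2\le2m_p^2$. Put
\[
\mathcal R=\prod_{p\le Y}R_p(\chi(p))=\sum_nr(n)\chi(n),\qquad R=\sum_{n\le T^c}r(n)\chi(n).
\]
Then $\|\mathcal R\|_2=1$. Let $\E^*$ denote expectation with the density $|\mathcal R|^2$. Under $\E^*$ the $\chi(p)$ are still independent, and $\E^*\chi(p)=m_p$ for every $p$.

Since $p^{1/\ell}\ll1$ for $p\le Y$, Rankin's trick gives
\[
\|\mathcal R-R\|_2^2\le T^{-c/\ell}\sum_n|r(n)|^2n^{1/\ell}\le\exp\Big(-\frac{c\log T}\ell+\frac1\ell\sum_{p\le BX}n_p\log p+O\Big(\sum_{p>BX}m_p^2\Big)\Big).
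\]
The first sum in the exponent is $\ll KX=o(\log T)$. The second is $\ll L^2\ell=X/\ell$ in case (a) and at most $Y$ in case (b), so in both cases it is $o(\log T/\ell)$. Hence for large $T$
\begin{equation}\label{rankin}
\|\mathcal R-R\|_2\le\exp(-\sqrt{\log T}).
\end{equation}

Fix a smooth $\Phi\ge0$ supported on $[1,2]$ with integral $1$. Let $\mathbb P_T$ be the probability measure proportional to $|R(t)|^2\Phi(t/T)dt$, with expectation $\E_T$. For distinct $m,n\le\sqrt T$, repeated integration by parts gives $T^{-1}\int(m/n)^{it}\Phi(t/T)dt\ll T^{-2}$. Thus for Dirichlet polynomials $F_1,F_2$ of length at most $\sqrt T$,
\begin{equation}\label{orth}
\frac1T\int_\R F_1(t)\overline{F_2(t)}\Phi(t/T)dt=\E\big(F_1\overline{F_2}\big)+O\big(T^{-1}\|F_1\|_2\|F_2\|_2\big).
\end{equation}

\begin{lem}\label{good}
If $K$ is large enough, then $\mathbb P_T\big(L_\theta(t,H)>L\big)\ll1/\log T$ for large $T$.
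\end{lem}

\begin{proof}
By Cauchy--Schwarz $|R(t)|^2\le T^c$, so $\mathbb P_T(\mathcal E)\ll T^{-c}$. For $r\in\{1,2\}$ and $h\in\mathcal H$ let
\[
U(t)=D_r(t+h)-\sum_p\frac{c_r(p)m_p}{p^{\theta+ih}}=\sum_{p\le T^{1/(4k)}}\frac{c_r(p)}{p^{\theta+ih}}\big(p^{-it}-m_p\big).
\]
Under $\E^*$ the summands are independent, centred and bounded by $4p^{-1/2}$. Hoeffding's inequality therefore gives $\E^*|U|^{2k}\le O(k\log_2T)^k$. That is, $\|U^k\mathcal R\|_2\le(A_2\log_2T)^k$ for some constant $A_2$.

The variable $\mathcal R-R$ depends only on the primes up to $Y$, which contribute at most $4Y$ to $|U|$. Averaging first over the larger primes, to which the same moment bound applies, we get
\[
\|U^k(\mathcal R-R)\|_2\le(4Y+A_2\log_2T)^k\|\mathcal R-R\|_2=o(1),
\]
by \eqref{rankin} and $k\log Y\ll(\log_2T)^2$. As $U^kR$ has length at most $\sqrt T$, \eqref{orth} gives $\E_T|U|^{2k}\ll(A_2\log_2T)^{2k}$. Thus $|U|\le2A_2\log_2T$ for all $r$ and $h$, except with probability $O(4^{-k}|\mathcal H|)=O(1/\log T)$.

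For $h\in\mathcal H$ we have $|h|/a\le L^2\le X$. Outside the exceptional sets, Lemmas \ref{mean} and \ref{approx} and \eqref{wave} now give
\[
\pi L_\theta(t,H)\le\big(\pi-\delta+O(1/K)+o(1)\big)L+O(\log_2T).
\]
This is at most $\pi L$ for large $K$ and $T$, because $\log_2T=o(L)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t3}]
The quantity in \eqref{trunc} is
\[
Q(t)=\ell e^{-b\ell}\eta\Re\sum_{n\ge2}\frac{\Lambda(n)\rho_V(v_n)}{n^{\sigma+it}\log n}.
\]
It is the real part of a Dirichlet polynomial of length $O_V(X)$, whose coefficients have absolute sum $O_V(\ell^2)$ by \eqref{cheb}. So \eqref{rankin} and \eqref{orth} give $\E_TQ=\E^*Q+o(1)$. By Lemma \ref{good}, there is $t\in[T,2T]$ with
\begin{equation}\label{choice}
L_\theta(t,H)\le L\qquad\text{and}\qquad Q(t)\ge\E^*Q-o(1).
\end{equation}

For large $T$, every prime $p>BX$ that occurs in $Q$ has $m_p=0$. If $b>0$, the higher prime powers contribute $O(\ell e^{-b\ell})=o(1)$. The prime number theorem and \eqref{np} then give
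\[
\E^*Q=I_b(\rho_Vf)+O(1/K)+o(1).
\]

If $b=0$, take $V$ so large that $f=1$ on $(-\infty,-V]$. In the same way, the terms with $n>x_0$ contribute $\int_{-V}^\infty\rho_Vf\,dv+O(1/K)+o(1)$. For the others use \eqref{small}, which holds equally with $\chi(p)$ in place of $p^{-it}$. For $|z|=1$ we have $|1-z/p|^2=(1-\eta/p)^2+2\eta(1-\eta\Re z)/p$, so
\[
\log|1-z/p|=\log(1-\eta/p)+O\big((1-\eta\Re z)/p\big).
\]
Also $\E^*(1-\eta\Re\chi(p))=1/n_p$ for $p\le x_0$. By \eqref{mertens} and \eqref{np},
\[
\E^*Q=\ell\log(\kappa_\eta\ell/a)+I_0(\rho_Vf)+O(1/K)+o(1).
\]

The point in \eqref{choice} satisfies hypothesis (i) of Proposition \ref{p1}, so \eqref{trunc} applies to it. As $V\to\infty$ we have $I_b(\rho_Vf)\to I_b(f)>C_b-\eps$. Choosing $K$ and $V$ large, we conclude that for all large $T$
\[
\ell e^{-b\ell}\eta\log|\zeta(\sigma+it)|\ge C_b-2\eps\quad(b>0),\qquad
\ell\log\big(aZ_\pm(t)/\ell\big)\ge C_0-2\eps\quad(b=0),
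\]
where $\pm$ is the sign of $\eta$. Since $\eps$ was arbitrary, these match \eqref{strip} and \eqref{main}.
\end{proof}

\section{Proof of Proposition \ref{p1}}

We begin with a local version of the convolution formula of Selberg and Tsang \cite{Ts}. The function $\omega$ continues meromorphically to $\mathbb C$. Its only possible pole is a simple one at $y_0=-i(1-b)$, with residue $ic_W/2\pi$. Two integrations by parts show that $\omega(y)\ll|y|^{-2}$ for large $|y|$ in horizontal strips. Fourier inversion and the residue theorem give
\begin{equation}\label{inv}
\int_{\Im y=-3/2}\omega(y)e^{-ivy}dy=W(v)-c_We^{-(1-b)v}.
\end{equation}
For $0<\eps<1$ let $E(y)=\exp(\eps\cosh y_0-\eps\cosh y)$, and put $y_1=a^{-1}\log_3t$.

\begin{lem}\label{conv}
Under the hypotheses of Proposition \ref{p1}, for fixed $\eps$,
\[
\Sigma(W)=2\pi i\int_{-y_1}^{y_1}S_\theta(t+ay)e^{i\ell y}\omega(y)E(y)dy+O(\delta_\eps L)+o(1),
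\]
where $\delta_\eps$ is independent of $t$ and $L$, and tends to $0$ with $\eps$.
\end{lem}

\begin{proof}
For $|\Im y|\le3/2$ we have $|E(y)|\le\exp(\eps-\eps\cos(3/2)\cosh\Re y)$. Since $a\le1/2$, we have $\cosh y_1\ge\frac12(\log_2t)^2$. So in this strip $E(y)$ is smaller than any fixed power of $1/\log t$ once $|\Re y|\ge y_1$. On the other hand $e^\ell\le(\log t)^{A+2}$ for large $t$.

The function $F(y)=\log\zeta(\theta+it+iay)$ is holomorphic for $|\Re y|\le y_1$, $\Im y<0$. For $-1\le\Re s\le2$ and $\Im s\asymp t$ we have \cite[Theorem 9.6(B)]{T}
\[
\log\zeta(s)=\sum_{|\Im(\rho-s)|\le1}\log(s-\rho)+O(\log t),
\]
where the sum runs over $O(\log t)$ zeros. Hence $F$ has at most finitely many logarithmic singularities on $[-y_1,y_1]$. Also the integral of $|F|$ over the vertical segments from $\pm y_1$ to $\pm y_1-3i/2$ is $O(\log t)$. We move the contour down to $\Im y=-3/2$ and extend it to the whole line, on which $F$ is bounded. As $E(y_0)=1$ and $F(y_0)=\log\zeta(\sigma+it)$, this gives
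\begin{equation}\label{down}
\int_{-y_1}^{y_1}Fe^{i\ell y}\omega E\,dy=c_We^{(1-b)\ell}\log\zeta(\sigma+it)+\int_{\Im y=-3/2}Fe^{i\ell y}\omega E\,dy+o(1).
\end{equation}

On the new line the Dirichlet series for $F$ converges absolutely. If $E$ were replaced by $1$ there, then by \eqref{inv} the right side would be $\Sigma(W)+o(1)$. The difference is
\[
\sum_{n\ge2}\frac{\Lambda(n)}{n^{\theta+it}\log n}\Delta(v_n),\qquad\Delta(v)=\int_{\Im y=-3/2}\omega(y)(E(y)-1)e^{-ivy}dy.
\]
Now $\omega(E-1)$ has no pole, so for $v<0$ we may move this last line to $\Im y=3/2$. Thus $|\Delta(v)|\le\delta_\eps e^{-3|v|/2}$, where $\delta_\eps$ is the integral of $|\omega(E-1)|$ over the two lines $\Im y=\pm3/2$. By dominated convergence $\delta_\eps\to0$ as $\eps\to0$. By \eqref{cheb}, the difference is at most $\delta_\eps L\int e^{v-3|v|/2}d\nu\ll\delta_\eps L$.

Finally, $\overline{F(\bar y)}$ is holomorphic above the segment $[-y_1,y_1]$, where $\omega$ has no pole. Moving the contour up to $\Im y=3/2$ gives
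\[
\int_{-y_1}^{y_1}\overline Fe^{i\ell y}\omega E\,dy\ll e^{-3\ell/2}+o(1)=o(1).
\]
We subtract this from \eqref{down} and use $F-\overline F=2\pi iS_\theta(t+ay)$.
\end{proof}

\begin{lem}\label{osc}
Under the hypotheses of Proposition \ref{p1} we have $S_\theta(t+ay)\ll L$ for $|y|\le y_1$. Moreover, for each fixed bounded interval $J$,
\[
\Big|\int_JS_\theta(t+ay)e^{i\ell y}dy\Big|\le\Big(\frac2\pi|J|+o(1)\Big)L.
\]
\end{lem}

\begin{proof}
The first claim is immediate in case (i). In case (ii) it is the classical bound $S(t)\ll\log t/\log_2t$ on RH \cite[Theorem 14.13]{T}.

Since $S_\theta$ is real, the left side of the second claim equals $\int_JS_\theta(t+ay)\sin(\ell y+\beta)dy$ for some real $\beta$. In case (i) it suffices to note that $|\sin|$ has mean $2/\pi$. In case (ii), the Riemann--von Mangoldt formula shows that $S(t+y/2)+y\log t/4\pi$ is non-decreasing on $J$. Integrating by parts, with the non-negative primitive $(1-\cos(\ell y+\beta))/\ell$, we find that the integral is
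\[
O(L/\ell)-\frac1\ell\int_J\big(1-\cos(\ell y+\beta)\big)\,dS(t+y/2)\le\frac{\log t}{4\pi\ell}\big(|J|+o(1)\big).
\]
Here $\ell\sim\log_2t$, so $\log t/(4\pi\ell)\sim2L/\pi$.
\end{proof}

To prove Proposition \ref{p1}, approximate $\omega E$ to within $\eps$ in $L^1(\R)$ by a step function of compact support. Since $|E|\le e^\eps$ on $\R$, the two lemmas give
\[
|\Sigma(W)|\le\big(4e^\eps\|W\|_*+O(\eps+\delta_\eps)+o(1)\big)L.
\]
Letting $\eps\to0$ completes the proof.

\section{Proof of Proposition \ref{p2}}

For the lower bounds we use \eqref{shift} and two examples. The function $f=1_{v<0}$ has $\|f\|=1$, and so $C_b\ge4^b/b$ for $b>0$. Next let $\lambda=\frac12\log2$ and $f=1_{v<0}-1_{0<v<\lambda}$. Then
\[
\Big|\int_\R f(v)e^{(1-iy)v}dv\Big|^2=\frac{(2-\sqrt2)^2+4\sqrt2(1-\cos\lambda y)}{1+y^2}\le(2-\sqrt2)^2,
\]
because $2\sqrt2\lambda^2<0.34<(2-\sqrt2)^2$. Hence $C_0\ge\log4-\log(2-\sqrt2)-\lambda=\log(2+2\sqrt2)$.

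For the upper bounds, observe that if $W(v)=\int_\R\omega(y)e^{-ivy}dy$ with $\omega\in L^1$, then
\begin{equation}\label{dual}
\Big|\int_\R f(v)e^vW(v)dv\Big|\le\|f\|\int_\R|\omega(y)|dy.
\end{equation}
For $b>0$ take $W(v)=e^{-(1-b)|v|}$, for which $\int|\omega|=1$. When $\|f\|\le1$ we get
\[
I_b(f)\le1+\int_{-\infty}^0\big(e^{bv}-e^{(2-b)v}\big)dv\le\frac1b+\frac12,
\]
and the bound for $C_b$ follows from \eqref{shift}.

For $b=0$ it suffices, again by \eqref{shift}, to show that $I_0(f)\le-\frac12-2\cdot10^{-5}$ when $\|f\|\le\frac12$. Put $\phi_m(v)=(1+m|v|)e^{-m|v|}$. Take $m=20$, $\tau=2/m^3=1/4000$ and $G=2\phi_1-\tau\phi_m$. Then $G(v)=\int_\R q(y)e^{-ivy}dy$, where
\[
q(y)=\frac4\pi\Big(\frac1{(1+y^2)^2}-\frac1{(m^2+y^2)^2}\Big)\ge0.
\]
Choose $\omega(y)=q(y)(1-iy)/(1+iy)$, so that $\int|\omega|=G(0)$. With this choice
\[
w(v):=e^vW(v)=e^v\Big(2\int_0^\infty e^{-s}G(v+s)ds-G(v)\Big)=\frac d{dv}\Big(e^{2v}\int_v^\infty e^{-s}G(s)ds\Big).
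\]
The last two expressions show that $\frac12G(0)=\int_{-\infty}^0w\,dv-\frac12w(0)$. Write $f=f(1-w)+fw$. Using $|f|\le1$ for the first part and \eqref{dual} for the second, we obtain
\begin{equation}\label{cert}
I_0(f)\le\int_\R\big(|1-w|-1_{v<0}\big)dv+\frac{G(0)}2=2\int_{-\infty}^0(w-1)_+dv+\int_0^\infty|w-1|dv-\frac{w(0)}2.
\end{equation}

A direct calculation gives $w=w_0+\tau w_1$. Here $w_0(v)=1$ for $v\ge0$, while $w_0(v)=e^{2v}(1-2v+2v^2)\le1$ for $v<0$, and
\[
w_1(v)=e^v\Big(\phi_m(v)-2\int_0^\infty e^{-s}\phi_m(v+s)ds\Big).
\]
For $v<0$ we have $w_1\le\phi_m$. For $v>0$ we have $|w_1|\le e^v\phi_m$, since $\phi_m$ is decreasing there. Also $\int_0^\infty\phi_m=2/m$, so $w_1(0)\ge1-4/m$. The right side of \eqref{cert} is therefore at most
\[
-\frac12+\tau\Big(\frac4m+\frac1{m-1}+\frac m{(m-1)^2}-\frac12+\frac2m\Big)<-\frac12-0.09\tau<-\frac12-2\cdot10^{-5}.
\]
This proves Proposition \ref{p2}. With $\tau=0$ the same calculation gives $C_0\le3\log2-\frac12$, which corresponds to the constant $-1$ of \cite{DYZZ} in \eqref{record}.

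\end{document}
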